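# Stability of bright-dark solitons and of their collisions in mixed N-coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled nonlinear Schrödinger (CNLS) equations with both focusing and defocusing components have bright-dark solitons that exchange intensity in collisions. Since the Hamiltonian is indefinite, it gives no control of perturbations. We decide the stability of these solutions for any number of components and solitons. When the dark components share one carrier frequency, the initial value problem is globally well posed. Every multisoliton with distinct wave numbers is then orbitally stable in $L^2$, and a perturbation of size $\epsilon$ changes the intensity redistribution by only $O(\epsilon)$. This topology is sharp: for generic, arbitrarily small smooth perturbations, the $H^s$ norm of a focusing bright component is unbounded for every $s>0$. When two carrier frequencies differ, stability fails even in $L^2$.

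## I. INTRODUCTION

Vector solitons can transfer intensity between their components when they collide. This makes them candidates for switching in nonlinear optics and in multicomponent condensates, provided the outcome is insensitive to errors in the input. We study this question for the integrable N-CNLS equations

$$iq_{j,z}+q_{j,tt}+2\Big(\sum_{l=1}^N\sigma_l|q_l|^2\Big)q_j=0,\qquad \sigma_l=\pm1,\quad j=1,\dots,N. \tag{1}$$

The first $m$ components are bright and may have either sign. The other $n=N-m$ are dark and defocusing, with background amplitudes $c_l\ne0$ and carrier frequencies $b_l$.

Mixed signs were considered by Makhankov and Pashaev [1]. Vijayajayanthi, Kanna and Lakshmanan [2] obtained the one- and two-soliton solutions with focusing bright components. They showed that for $m\ge2$ the bright solitons change shape in collisions, while the dark ones collide elastically. Nonsingular solutions with any number of solitons are given by Dubrovin *et al.* [3] and Feng [4], and further localized waves by Ling, Zhao and Guo [5]. These results concern exact solutions.

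Stability theorems are known when all signs agree. For the scalar focusing equation they were obtained by removing and restoring solitons with Bäcklund transformations [6–8]. Bright multisolitons of the focusing Manakov system are treated in Ref. [9]. For the scalar defocusing equation, chains of dark solitons are stable [10], and conserved energies exist down to $L^2$ regularity [11]. For two defocusing components, the orbital stability of dark-bright solitons was listed as open in Ref. [12], and Ref. [13] settles the case of a vanishing bright part. We know of no corresponding theorem for mixed signs, where the kinetic energy $\sum_l\sigma_l\int|q_{l,t}|^2dt$ has infinitely many directions of each sign.

The aim of this paper is to extend the collision law of Ref. [2] from exact solutions to a full neighbourhood of every multisoliton, and to find where such an extension fails. We use the removal strategy of Refs. [6–8]. The main new ingredients are a conserved functional that is coercive for all signs, and a resonance that rules out bounds on derivatives.

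Section II recalls the Darboux transformation and the $M$-soliton solutions. Section III gives the conserved functional and global existence. Section IV treats the stability of solitons and collisions, Sec. V the two instabilities, and Sec. VI concludes. The longer estimates are in Appendices A and B.

## II. DARBOUX TRANSFORMATION AND BRIGHT-DARK M-SOLITON SOLUTIONS

### A. Reduction and notation

Let $\Sigma=\mathrm{diag}(\sigma_l)$ and $\langle a,b\rangle=a^\dagger\Sigma b$. After a common phase is removed, Eq. (1) reads

$$iq_z+q_{tt}+Vq=0,\qquad V=2\langle q,q\rangle+2\sum_l|c_l|^2. \tag{2}$$

Except in Sec. V B we assume that all $b_l$ are equal. A Galilean boost, a constant rotation of the dark components and a scaling then turn the background into $e=(0,\dots,0,1)^T$. We write $q=(u,v)$ with $u\in\mathbb C^{N-1}$. Thus $\Sigma=\mathrm{diag}(S,-1)$, with $S$ an arbitrary sign matrix, and $V=2\langle q,q\rangle+2$.

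We denote by $|\cdot|$ the Euclidean norm, by $\|\cdot\|$ the norm of $L^2(dt)$, and by $K,c$ positive constants. The space $H^\infty=\bigcap_sH^s$ has its Fréchet topology. Let $\mathcal X$ be the union of the spaces $e^{i\theta_*}e+L^2$, where $\theta_*$ is real and smooth with compactly supported derivative. Define $\mathcal X^\infty$ likewise, with $H^\infty$ in place of $L^2$.

To allow for a slow drift of the background phase, we measure distances by

$$d(q,p)=\inf_{\theta}\big(\|q-\Gamma_\theta p\|+\|\theta_t\|\big),\qquad \Gamma_\theta=\mathrm{diag}(1,\dots,1,e^{i\theta(t)}),$$

with $\theta$ real, and put $\delta(q)=d(q,e)$. The pseudometric $d$ is at most $\|q-p\|$. It bounds the $L^2$ differences of the bright fields and of the dark moduli.

We shall use the Strichartz estimate [14]: if $iF_z+F_{tt}=R$ on an interval containing $z_0$, then

$$\sup_z\|F\|+\|F\|_{L^4_zL^\infty_t}\le K\Big(\|F(z_0)\|+\int\|R\|\,dz\Big). \tag{3}$$

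### B. The transformation

Let $\Lambda=\mathrm{diag}(E_1,\dots,E_M)$. For a row $\psi$ of length $M$ and an $N\times M$ matrix $\phi$, the Lax pair of Eq. (2) is

$$\psi_t=\psi\Lambda-q^T\Sigma\phi,\qquad \phi_t=\bar q\psi, \tag{4a}$$

$$\psi_z=i(\psi_{tt}+V\psi),\qquad \phi_z=i(\bar q\psi_t-\bar q_t\psi). \tag{4b}$$

Let $G$ be an invertible Hermitian matrix with

$$G_t=\psi^\dagger\psi,\qquad \Lambda^\dagger G+G\Lambda=\psi^\dagger\psi+\phi^\dagger\Sigma\phi, \tag{5}$$

and $G_z=i(\psi^\dagger\psi_t-\psi_t^\dagger\psi)$. By Eqs. (4), the algebraic relation holds everywhere if it holds at one point. Define

$$\tilde q^T=q^T-\psi G^{-1}\phi^\dagger,\quad \tilde\psi=\psi G^{-1},\quad\tilde\phi=\phi G^{-1},\quad \tilde G=-G^{-1},\quad\tilde\Lambda=-\Lambda^\dagger. \tag{6}$$

Differentiation, using only Eqs. (4a) and (5), shows that the new quantities again satisfy Eqs. (4a) and (5), and that

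$$\langle\tilde q,\tilde q\rangle=\langle q,q\rangle+(\ln|\det G|)_{tt}. \tag{7}$$

A second application of Eq. (6) returns $(q,-\psi,-\phi,G)$. By the binary Darboux theorem [15], the components of $\tilde q$ solve the Schrödinger equation with potential $V+2(\ln|\det G|)_{tt}$. Hence $\tilde q$ solves Eq. (2).

Other solutions of Eq. (4a) can be transformed as well. Suppose that $(\psi_*,\phi_*)$ solves it at $E_*$, and that a column $\Omega$ satisfies $\Omega_t=\psi^\dagger\psi_*$ and $(\Lambda^\dagger+E_*)\Omega=\psi^\dagger\psi_*+\phi^\dagger\Sigma\phi_*$. Then

$$(\psi_*-\tilde\psi\Omega,\ \phi_*-\tilde\phi\Omega) \tag{8}$$

solves Eq. (4a) for $\tilde q$ at $E_*$.

### C. M-soliton solutions

Take distinct $k_j=k_{jR}+ik_{jI}$ with $k_{jR}>0$, and set $E_j=k_j-1/k_j$. Let $\beta$ have columns $\beta_j\in\mathbb C^{N-1}$. We call $\mathcal D=(k,\beta,C)$ *admissible* if $C$ is positive definite and $\Lambda^\dagger C+C\Lambda=\beta^\dagger S\beta$. For $q=e$ and $\gamma\in\mathbb C^M$, choose

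$$\psi_j=e^{\eta_j},\quad \phi_j=\Big(\beta_j,\frac{e^{\eta_j}}{k_j}\Big),\quad G_{ij}=C_{ij}+\frac{e^{\bar\eta_i+\eta_j}}{\bar k_i+k_j},\quad \eta_j=k_jt+ik_j^2z+\gamma_j. \tag{9}$$

The Cauchy matrix $[1/(\bar k_i+k_j)]$ is positive definite, so $G\ge C$. Equation (6) therefore gives a regular solution $Q_{\mathcal D,\gamma}$, the $M$-soliton solution known from Refs. [3,4]. The $\gamma_j$ fix positions and phases. Bound states and purely dark solitons are included.

To recover the solutions of Ref. [2], take $|k_j|>1$ and nonzero polarization vectors $\alpha_j$ in the focusing components, arranged as the rows of a matrix $\alpha$. Put

$$(C^{-1})_{ij}=\frac{(\alpha\alpha^\dagger)_{ij}}{E_i+\bar E_j},\qquad \beta^\dagger=-C\alpha.$$

These data are admissible by the Schur product theorem, and $M=1,2$ gives those solutions.

## III. A CONSERVED FUNCTIONAL AND GLOBAL SOLUTIONS

The bright power $\|u\|^2$ is conserved because $V$ is real. We seek a second conserved quantity whose negative part is controlled by this power. As in the scalar theory [11], it comes from the Lax pair at one large spectral parameter.

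**Proposition 1.** *For every $q(0)\in\mathcal X$, Eq. (2) has a unique global solution with $q-q(0)\in C(\mathbb R;L^2)$ and $q\in L^4_{\rm loc}(\mathbb R;L^\infty)$. The flow is continuous in $L^2$ and preserves $\mathcal X^\infty$. The integrals $\int_z^{z+1}\|q\|_\infty^4$ are bounded in terms of $\delta_0=\delta(q(0))$. If $\delta_0$ is small, then $\delta(q(z))\le K\delta_0$ for all $z$.*

*Proof.* Start with data in $\mathcal X^\infty$. By the standard local theory, a smooth solution exists as long as $\int\|q\|_\infty^2dz$ is finite. Put $\kappa=K_1(1+\delta_0^2)$, with $K_1$ a large absolute constant, and

$$[q]=\sup_t\int_{-\infty}^te^{-\kappa(t-t')}|q(t')|\,dt'.$$

Initially $[q]\le\kappa^{-1}+\delta_0\kappa^{-1/2}\le1/16$. We work on an interval of $z$ where $[q]\le1/8$.

*a) The functional.* By contraction, the Riccati equation

$$r_t=q-\kappa r+\langle q,r\rangle r \tag{10}$$

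has a unique solution with $\|r\|_\infty\le1$, and this solution has $\|r\|_\infty\le1/4$. It equals $\overline{\phi/\psi}$ for a solution of Eq. (4a) with $M=1$ and $E=\kappa$. This representation is compatible with Eq. (4b). Indeed, once the $t$ derivatives are eliminated, Eq. (4b) has bounded coefficients. It therefore keeps $|\phi/\psi|\le1$ for a short distance, and uniqueness applies.

Define

$$x=\langle r,r\rangle,\qquad y=\frac{x}{1+x},\qquad g=\frac{\kappa r}{1+x},\qquad f=q-g.$$

Equation (10) gives

$$r_t=f+\langle f,r\rangle r,\qquad \mathrm{Re}\langle q,r\rangle=\kappa y+\tfrac12[\ln(1+x)]_t. \tag{11}$$

Expanding $\langle f,f\rangle$, we obtain $\langle q,q\rangle=\langle f,f\rangle+\kappa y_t+\kappa^2y(1-y)$.

Write $\kappa=k-1/k$ with $k>1$. On the background, $r=e/k$ and $f=0$, and the values $x_0,y_0$ satisfy $x_0=-k^{-2}$ and $\kappa^2y_0(1-y_0)=-1$. Hence

$$\kappa^2(y-y_0)^2-\langle f,f\rangle=-(\langle q,q\rangle+1)+\kappa y_t+\kappa^2(1-2y_0)(y-y_0). \tag{12}$$

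The density $\langle q,q\rangle$ obeys a continuity equation with flux $2\,\mathrm{Im}\langle q,q_t\rangle$. For $y$, equate the mixed derivatives of $\ln G$, where $G=|\psi|^2(1+x)/2\kappa$. This gives

$$y_z=2\big[(1-y)\,\mathrm{Im}\langle f,r\rangle\big]_t.$$

By step b), $f$ and $y-y_0$ are square integrable. They have bounded derivatives, so both fluxes vanish at infinity. Thus

$$I=\int\Big[\kappa^2(y-y_0)^2+|f_N|^2-\sum_{l<N}\sigma_l|f_l|^2\Big]dt \tag{13}$$

is conserved.

*b) Upper bound.* In this step and the next, constants are independent of $\kappa$. Let $q_0=e^{i\theta}e$ and $r_0=q_0/k$. Equation (10) implies

$$|r-r_0|_t\le-(\kappa-1)|r-r_0|+2|q-q_0|+|\theta_t|.$$

Young's inequality bounds $\kappa\|r-r_0\|$ by $K(\|q-q_0\|+\|\theta_t\|)$. Since $g=q_0$ when $r=r_0$, we find $\|f\|+\kappa\|y-y_0\|\le K\delta(q)$. In particular, $I\le K\delta_0^2$.

*c) Coercivity.* Let $r_u,f_u$ be the first $N-1$ components of $r,f$, and let $\rho=|r_u|/\sqrt{1+x}$. Equations (10) and (11) give

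$$\rho_t\le-\kappa(1-y)\rho+2|u|.$$

It follows that

$$\kappa\|r_u\|+\kappa^{1/2}\|r_u\|_\infty+\|f_u\|\le K\|u\|\le K\delta_0.$$

The indefinite part of $I$ is therefore controlled. Using Eq. (11) as well, we conclude that

$$\|f\|+\|r_t\|+\kappa\|x-x_0\|+\kappa^{1/2}\|x-x_0\|_\infty\le K\delta_0. \tag{14}$$

Now $|r|^2\le|x|+2|r_u|^2$ and $[q]\le\kappa^{-1/2}\|f\|+2\|r\|_\infty$. For large $K_1$ this gives $[q]\le1/16$. By continuity, Eq. (14) holds on the whole interval of existence.

If $\delta_0$ is small, then $|r_N|-1/k=O(\delta_0)$ in $L^2\cap L^\infty$. The choice $\theta=\arg r_N$ yields $\delta(q(z))\le K\delta_0$.

*d) Global existence.* Constants may now depend on $\delta_0$. Let $g_1$ be a mollification of $g(z_0)$ at unit scale. By Eq. (14), $g_1$ is bounded, and $q(z_0)-g_1$, $g_{1,tt}$ and $\langle g_1,g_1\rangle+1$ are bounded in $L^2$, uniformly in $z_0$.

Let $Y$ be the left side of Eq. (3) for $F=q-g_1$ on $|z-z_0|\le\ell$. Then $Y\le K(1+\ell+\ell Y+\ell^{1/2}Y^3)$. By continuity $Y$ is bounded for some $\ell>0$ independent of $z_0$, so the solution is global. Finally, any two solutions satisfy

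$$\|q(z)-p(z)\|\le\|q(0)-p(0)\|\exp\Big(K\Big|\int_0^z(1+\|q\|_\infty^2+\|p\|_\infty^2)\Big|\Big). \tag{15}$$

This proves uniqueness and extends all the statements to $\mathcal X$ by density. ∎

## IV. STABILITY OF MIXED SOLITONS AND OF THEIR SHAPE CHANGING COLLISIONS

### A. Orbital stability

In Appendix A we remove the solitons from the perturbed data, control what remains by Proposition 1, and restore them at distance $z$. The result is as follows.

**Theorem 1.** *Let $\mathcal D$ be admissible. There are $\epsilon_0,K>0$ with the following property. If $q(0)\in\mathcal X$ and $d(q(0),Q_{\mathcal D,0}(0))<\epsilon\le\epsilon_0$, then there are admissible data $\mathcal D'$, independent of $z$, and shifts $\gamma(z)$ such that, for all real $z$,*

$$d\big(q(z),Q_{\mathcal D',\gamma(z)}(z)\big)\le K\epsilon,\qquad|\mathcal D'-\mathcal D|\le K\epsilon,\qquad|\gamma(z)|\le K\epsilon(1+|z|). \tag{16}$$

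No separation or ordering of the solitons is assumed, so the estimate holds through all collisions.

### B. Asymptotic analysis of perturbed collisions

Let $M\ge2$ and $w=\min_{i\neq j}|k_{iI}-k_{jI}|>0$. We observe soliton $j$ in the window $|t-2k_{jI}z|\le w|z|$. For $z\to\pm\infty$, put $J=\{i:\pm(k_{iI}-k_{jI})>0\}$ and

$$\beta_j^\pm=\beta_j-\beta_JC_{JJ}^{-1}C_{Jj},\qquad C_j^\pm=C_{jj}-C_{jJ}C_{JJ}^{-1}C_{Jj},\qquad \mathcal A_{jl}^\pm=\Big(\frac{k_{jR}}{2C_j^\pm}\Big)^{1/2}|(\beta_j^\pm)_l|.$$

**Corollary.** *For small $\epsilon$ and all sufficiently large $\pm z$, there are centres $t_j(z)$ such that*

$$|q_l|=\mathcal A_{jl}^\pm\,\mathrm{sech}\,k_{jR}(t-t_j)\quad(l<N),\qquad |v|=\frac{[k_{jI}^2+k_{jR}^2\tanh^2k_{jR}(t-t_j)]^{1/2}}{|k_j|}, \tag{17}$$

*up to errors of $L^2$ norm at most $K\epsilon$ on the $j$th window.*

*Proof.* Consider $Q_{\mathcal D',\gamma(z)}$ and omit the primes. By Eq. (16), in the window $e^{\eta_i}$ is exponentially small in $|z|$ for $i\in J$. It is exponentially large on the set $L$ of the remaining $i\ne j$.

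Drop the exponentials with indices in $J$, and the entries of $C$ and $\beta$ with an index in $L$. The error is exponentially small, because the normalized matrix $G$ is uniformly positive definite (Appendix A 3). Block elimination of $J$ and $L$ then gives

$$u=-\frac{\overline{\beta_j^\pm}\,B_je^{\eta_j}}{C_j^\pm+|B_je^{\eta_j}|^2/2k_{jR}},\qquad B_j=\prod_{i\in L}\frac{k_j-k_i}{k_j+\bar k_i}.$$

This is the bright profile in Eq. (17). Admissibility implies $\beta_j^{\pm\dagger}S\beta_j^\pm=2C_j^\pm\,\mathrm{Re}E_j$, and Eq. (7) then gives the dark profile. Both profiles are Lipschitz in $\mathcal D$ with respect to the $L^2$ norm, so Theorem 1 completes the proof. ∎

The change from $\mathcal A^-_{jl}$ to $\mathcal A^+_{jl}$ is the intensity redistribution of the exact solution, found in Ref. [2] for $M=2$. It persists to order $\epsilon$ under any small perturbation, and so does the elasticity of the dark solitons.

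## V. INSTABILITIES OF MIXED SOLITONS

### A. Unbounded growth of Sobolev norms

On a defocusing background, a focusing bright wave of small frequency $1/\xi$ can decay into a bright wave of large frequency $\xi$ and a sound wave. The two products have energies of opposite sign, so the process needs no energy supply. Appendix B makes this precise.

**Proposition 2.** *Let $\sigma_1=1$, $0<s\le1$ and $R>0$. Every neighbourhood of $0$ in $H^\infty$ contains an $h$ such that the solution with data $e+h$ has $\|q_1(Z)\|_{H^s}>R$ for some $Z>0$.*

A Baire category argument, as used for other equations in Ref. [16], turns this finite growth into unbounded growth.

**Theorem 2.** *Let $\sigma_1=1$ and $q_*\in\mathcal X^\infty$, for example $q_*=Q_{\mathcal D,0}(0)$. For all $h$ in a dense $G_\delta$ subset of $H^\infty$, the solution with data $q_*+h$ satisfies*

$$\limsup_{z\to\infty}\|q_1(z)\|_{H^s}=\infty\qquad\text{for every }s>0.$$

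*Proof.* Let $\mathcal O_\nu$ be the set of $h$ with $\sup_{z\ge0}\|q_1(z)\|_{H^{1/\nu}}>\nu$. It is open, because the flow is continuous in $L^2$ and Sobolev norms are lower semicontinuous there.

To prove density, take any solution $q$ with data in $q_*+H^\infty$, and let $q_+=e^{i\theta_+}e$ be its limit as $t\to+\infty$. Let $p$ be a solution from Proposition 2 with $s=1/\nu$ and $R=\nu$. Put $h^L(z,t)=\Gamma_{\theta_+}(p(z,t-L)-e)$.

The sum $q+h^L$ solves Eq. (2) up to an error bounded by $K|q-q_+||h^L|$. This error tends to zero in $L^1([0,Z];L^2)$ as $L\to\infty$. Let $q^L$ be the exact solution with the same initial data. Proposition 1 bounds $\int_0^Z\|q^L\|_\infty^2$ uniformly in $L$, so Gronwall's inequality gives $\|q^L(Z)-q(Z)-h^L(Z)\|\to0$.

Thus $q^L_1(Z,\cdot+L)$ converges weakly to $p_1(Z)$, and $\|q_1^L(Z)\|_{H^{1/\nu}}>\nu$ for large $L$. Since $h^L(0)$ is as small as we wish, $\mathcal O_\nu$ is dense. Smooth solutions have bounded norms on bounded intervals of $z$, so $\bigcap_{\nu\ge1}\mathcal O_\nu$ is the required set. ∎

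Shifting the solitons cannot absorb this growth. For the solution (9) we have $u^T=-\tilde\psi\beta^\dagger$ and

$$\int\tilde\psi^\dagger\tilde\psi\,dt=C^{-1},\qquad \tilde\psi_t=\tilde\psi\big[(\mathsf k^\dagger C+C\mathsf k)G^{-1}-\mathsf k^\dagger\big], \tag{18}$$

where $\mathsf k=\mathrm{diag}(k_j)$. Hence $\|u\|_{H^1}$ is bounded independently of $\gamma$. Theorem 1 is therefore false in every $H^s$ with $s>0$, including the energy space.

The mixed signs are essential. If all $\sigma_l=-1$, the conserved energy $\int[|q_t|^2+(|q|^2-1)^2]dt$ keeps $\|u\|_{H^1}$ bounded.

### B. Unequal carrier frequencies

We return to Eq. (2) with the plane wave $Q^0$, whose dark components are $c_le^{i(b_lt-b_l^2z)}$. Its modulational instability for $n=2$ is well known [17]. The following argument covers every $n$ and all amplitudes.

**Theorem 3.** *Suppose that the $b_l$ are not all equal. Let $Q$ be a solution such that, on bounded intervals of $z$, $Q$ and $Q_t$ are bounded and $Q-Q^0$ is bounded in $H^1(-\infty,0)$. For every $R>0$ there are perturbations of $Q(0)$, arbitrarily small in $H^\infty$, whose solutions exist on an interval $[0,Z]$ and satisfy $\big\||q_{m+1}(Z)|-|c_1|\big\|>R$.*

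The regular bright-dark solitons of Refs. [2–4] on this background satisfy the hypotheses.

*Proof.* Put $\mathcal R(\xi)=\xi+\sum_l|c_l|^2/(\xi-b_l)$. We first find a nonreal $\xi$ and a real $\Delta\neq0$ with

$$\mathcal R(\xi+\Delta)=\mathcal R(\xi). \tag{19}$$

If $\mathcal R'$ has a nonreal zero, apply Hurwitz's theorem to the difference quotient of $\mathcal R$ with small real $\Delta$.

Otherwise all zeros of $\mathcal R'$ are real, and there are twice as many of them as poles of $\mathcal R$. Each of the two unbounded intervals cut out by the poles contains one zero. By concavity each bounded interval contains at most two, and hence exactly two.

Take adjacent poles $b<b'$, with zeros $\xi_1\le\xi_2$ between them. Then $y_*=\mathcal R(\xi_1)\le\mathcal R(\xi_2)$. Let $\zeta_1(y),\zeta_2(y)$ be the branches of $\mathcal R^{-1}$ that tend to $b,b'$ as $y\to\infty$. Since all critical values are real, these branches are holomorphic for $\mathrm{Im}\,y<0$. They are bounded, continuous up to the real axis, and have positive imaginary parts.

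On the real axis, $\zeta_1$ is real for $y\ge y_*$ and $\zeta_2$ is real for $y\le y_*$. By the maximum principle neither is real on the whole axis. So $\mathrm{Im}(\zeta_1-\zeta_2)$ takes both signs and vanishes somewhere in the lower half plane. This proves Eq. (19).

Put $\vartheta=\Delta t-(2\xi\Delta+\Delta^2)z$. Conjugating $\xi$ if necessary, we may assume $\lambda=2\Delta\,\mathrm{Im}\,\xi>0$. By Eq. (19), the linearization about $Q^0$ has a solution with zero bright components and

$$h_{m+l}=Q^0_{m+l}\left[\frac{e^{i\vartheta}}{\xi-b_l}-\overline{\Big(\frac{e^{i\vartheta}}{\xi+\Delta-b_l}\Big)}\right].$$

Fix $\mu,Z>0$ and a real nonzero $\chi\in C_c^\infty(-2,-1)$. As $A\to0$, the function $Q+\mu A\chi(A^2t)h$ solves Eq. (2) on $[0,Z]$ with an $H^1$ error $O(A)$. By Gronwall's inequality in $H^1$, the exact solution with the same data exists on $[0,Z]$ and stays within $O(A)$ of it.

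For small $A$, the initial perturbation has $H^s$ norm at most $K_s\mu$. The final value of $\||q_{m+1}|-|c_1|\|$ is at least $c\mu e^{\lambda Z}$. Choose $\mu$ small, then $Z$ large, then $A$ small. ∎

## VI. CONCLUSION

We have determined the stability of the bright-dark solitons of the mixed N-CNLS equations on defocusing backgrounds. With a common carrier frequency, the solitons and their shape changing collisions are stable in $L^2$ at all distances. Generic smooth perturbations nevertheless move some of the bright power to arbitrarily high frequencies, so no Sobolev norm of positive order stays bounded. With unequal carriers, stability is lost already in $L^2$. The rate of the Sobolev growth and the case of focusing backgrounds are not treated here.

## APPENDIX A: REMOVAL AND RESTORATION OF THE SOLITONS

We prove Theorem 1. The symbol $O_\infty$ denotes a function of $t$ with supremum at most $K\epsilon$. The symbol $O_2$ denotes one whose $L^2$ norm is also at most $K\epsilon$.

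If $q=\Gamma_\theta p$ and $\varphi=\Gamma_\theta\phi$, Eq. (4a) becomes

$$\psi_t=E\psi-p^T\Sigma\varphi,\qquad\varphi_t=\bar p\psi+i\theta_t\varphi_Ne. \tag{A1}$$

Equation (6) keeps its form in the variables $p,\varphi$. The product $\psi G^{-1}\varphi^\dagger$ is also unchanged if the $j$th columns of $\psi,\varphi$ are divided by a function $\nu_j(t)$ and $G_{ij}$ by $\bar\nu_i\nu_j$. Hats denote quantities normalized in this way.

### 1. The spectral problem near the background

Let $E=k-1/k$, with $k$ in a compact subset of $\mathrm{Re}\,k>0$. Put $\psi=\chi_++\chi_-$ and $\varphi=(\chi_0,\chi_+/k-k\chi_-)$. Then

$$\chi_t=(\Pi+W)\chi,\qquad \Pi=\mathrm{diag}(k,\,0_{N-1},\,-1/k).$$

The matrix $W$ is holomorphic in $k$ and real linear in $(p-e,\theta_t)$, and its middle block $W_{00}$ vanishes.

For small $\|W\|$ we decouple the three blocks, following Harris and Lutz [18]. Seek a block off-diagonal $P$ with

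$$P_t-[\Pi,P]=[W(1+P)]_{\rm off}-PW',\qquad W'=[W(1+P)]_{\rm diag}. \tag{A2}$$

The three blocks of $\Pi$ have distinct real parts, so the operator on the left has a bounded inverse from $L^2$ to $H^1$. Contraction gives a solution with $\|P\|_{H^1}\le K\|W\|$, Lipschitz in $W$ and holomorphic in $k$. The substitution $\chi=(1+P)\zeta$ yields

$$\zeta_t=(\Pi+W')\zeta. \tag{A3}$$

Since $|\int_a^bW'|\le\|W'\||b-a|^{1/2}$, the coordinate $\zeta_+$ grows exponentially with $t$, and $\zeta_-$ decays exponentially. The block $W'_{00}=(WP)_{00}$ is small in $L^1$, and it depends on $(W,k)$ in a Lipschitz way in that norm. Hence $\zeta_0$ has limits at $\pm\infty$ and relative variation $O(\|W\|^2)$.

On a half-line we use the same construction with $W$ extended by zero.

### 2. Removal at z = 0

Assume first that $q(0)\in\mathcal X^\infty$. Write $Q=Q_{\mathcal D,0}(0)$ and $q(0)=\Gamma_\theta p$, with $\|p-Q\|+\|\theta_t\|<\epsilon$. We call $p=Q$, $\theta=0$ the unperturbed case.

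The function $Q$ tends exponentially to unit multiples of $e$. We may therefore fix $R$ so that Eq. (A3) applies on $t\le-R$ and, after a constant phase rotation, on $t\ge R$.

*a) Eigenvalues.* Use $k=1/\mu$ in Eq. (A3), with $\mu$ near $\bar k_j$. Take the solution with $\zeta=(0,0,1)$ at $t=R$, and let $\mathcal E(\mu)$ be its coordinate $\zeta_-$ at $t=-R$. This holomorphic function is within $K\epsilon$ of its unperturbed value $\mathcal E_0$.

To find the zeros of $\mathcal E_0$, apply Eq. (8) with

$$\psi_*=e^{-\mu t},\qquad \phi_*=-\psi_*e/\mu,\qquad \Omega_i=\frac{e^{(\bar k_i-\mu)t}}{\bar k_i-\mu},$$

and multiply by $\mu-\bar k_j$. The resulting solution is holomorphic near $\bar k_j$ and decays at $+\infty$. At $\mu=\bar k_j$ it equals the nonzero column $(\tilde\psi_j,\tilde\phi_j)$. Its first component, multiplied by $e^{\mu t}$, tends to $\mu-\bar k_j$ as $t\to-\infty$. Since the unperturbed $W$ is integrable, $\mathcal E_0$ has a simple zero at $\bar k_j$.

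By Rouché's theorem, $\mathcal E$ has a zero $\bar k_j'$ with $|k_j'-k_j|\le K\epsilon$. From now on $(\tilde\psi_j,\tilde\varphi_j)$ denotes the corresponding solution, with the same $\zeta_-(R)$ as in the unperturbed case. Put $\tilde G=-\int_t^\infty\tilde\psi^\dagger\tilde\psi$. Equation (5) holds, because both sides of its algebraic relation vanish at $+\infty$.

*b) Estimates for $t\ge R$.* Normalize each column by its coordinate $\zeta_-$, whose logarithmic derivative is $-\bar k_j'+w_j$ with $w_j$ small in $L^2$. The normalized columns differ from the unperturbed ones by $O(\epsilon)$ in the Banach algebra $\mathbb C\oplus H^1(R,\infty)$.

The same holds for $\hat G$, which is the bounded solution of

$$\partial_t\hat G_{ij}-(k_i'+\bar k_j'-\bar w_i-w_j)\hat G_{ij}=\overline{\hat\psi_i}\hat\psi_j.$$

Indeed, the operator on the left is invertible from $H^1$ to $L^2$ on this half-line. The unperturbed $\hat G$ and its limit $-[1/(k_i+\bar k_j)]$ are negative definite. So $\hat G$ is invertible, and $\hat\psi\hat G^{-1}\hat\varphi^\dagger$ changes by $O(\epsilon)$ in the algebra.

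*c) Estimates for $t\le R$.* Here $\zeta_-=0$ for $t\le-R$. By Eq. (A3) and continuous dependence on $[-R,R]$, the row $\tilde\psi$ changes by $O_2$, and $\tilde\varphi$ changes by $O_\infty$. Consequently $\tilde G$ changes by $O_\infty$. On this half-line the unperturbed $\tilde G^{-1}$ is bounded and the unperturbed $\tilde\psi$ is square integrable. Thus $\tilde\psi\tilde G^{-1}\tilde\varphi^\dagger$ changes by $O_2$.

*d) The remainder.* Let $q^\circ=\Gamma_\theta p^\circ$ be the transform (6) of $q(0)$ by these data. In the unperturbed case it equals $e$.

The limit of $p^\circ$ at $+\infty$ is the transform of a constant background by pure exponentials. It is a multiple of $e$, of unit modulus by Eq. (7), and by step b) its phase is $O(\epsilon)$. Absorbing this phase into $\theta$ gives

$$\delta(q^\circ)\le K\epsilon.$$

Moreover, $q^\circ\in\mathcal X^\infty$. To see this, repeat steps b) and c) on distant half-lines with constant $\theta$. There $W\in H^\infty$, so $P\in H^\infty$ by Eq. (A2). It follows that $q^\circ-q(0)$ is a constant plus an $H^\infty$ function on each half-line.

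Inverting the transformation expresses $q(0)$ as the transform of $q^\circ$ by data $(\psi,\phi,G)$ at $E_j=k'_j-1/k'_j$. As $t\to-\infty$, step c) gives $\psi\to0$, $\phi_j\to(\beta_j',0)$ and $G\to C'$, with $|\mathcal D'-\mathcal D|\le K\epsilon$. The limit of Eq. (5) shows that $\mathcal D'$ is admissible. Also $\psi_j=1+O(\epsilon)$ at $t=0$.

### 3. Restoration at arbitrary z

We drop the primes. By Proposition 1, $\delta(q^\circ(z))\le K\epsilon$ for all $z$. At $z=0$, Eq. (A3) splits each column as

$$(\psi_j,\phi_j)=\Phi_j^++\Phi_j^0.$$

Here $\Phi_j^+$ vanishes at $-\infty$, while $\Phi_j^0$ is bounded on $\mathbb R$ and tends to $(0,(\beta_j,0))$ at $-\infty$. The first component $a_j$ of $\Phi_j^+$ equals $1+O(\epsilon)$ at the origin, so $\Phi_j^+\neq0$.

Evolve both parts by Eq. (4b). Its coefficients are bounded for bounded $z$, and their action on the constant vector $(0,(\beta_j,0))$ tends to zero as $t\to-\infty$. The stated properties of $\Phi_j^+$ and $\Phi_j^0$ therefore persist. Likewise $G_z\to0$ as $t\to-\infty$, so

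$$G=C+\int_{-\infty}^t\psi^\dagger\psi>0$$

for all $z$. Thus Eq. (6) defines a global smooth solution $\tilde q$.

*a) Comparison with an exact solution.* Fix $z$, and choose a gauge $\theta$ that nearly attains $\delta(q^\circ(z))$. In this gauge Eq. (A3) gives

$$\Phi_j^+=a_j\big[(1,e/k_j)+O_2\big],\qquad \Phi_j^0=\big(O_2,\ (\beta_j,0)+O_\infty\big),$$

with $a_{j,t}=(k_j+w_j)a_j$ and $\|w_j\|\le K\epsilon$.

Choose $t_j$ with $|a_j(t_j)|=1$, and choose $\gamma_j$ so that $e^{\eta_j}=a_j$ at $t_j$. A superscript $s$ marks the exact quantities (9) with these $\gamma_j$. Normalize by $\nu_j=a_j(\max(t,t_j))$ and $\nu_j^s=e^{\eta_j(\max(t,t_j))}$. Then

$$|a_j/\nu_j-e^{\eta_j}/\nu_j^s|+|1/\nu_j-1/\nu_j^s|\le K\epsilon\, e^{-c|t-t_j|}.$$

Hence $\hat\psi-\hat\psi^s=O_2$. The difference $\hat\varphi_j-\hat\varphi_j^s$ is $O_\infty$ everywhere and $O_2$ on $t>t_j$.

All normalized exact quantities are bounded. Since $C$ and the Cauchy matrix are positive definite,

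$$\hat G^s\ge c\,\mathrm{diag}\big(|\nu_j^s|^{-2}+|\hat\psi_j^s|^2\big)\ge c,$$

whatever the positions $t_j$.

For $t\le\min(t_i,t_j)$, the integral formula for $G$ gives $\hat G_{ij}-\hat G^s_{ij}=O_\infty$. For larger $t$,

$$\partial_t\hat G_{ij}=-\big[(\bar k_i+\bar w_i)\mathbf 1_{t>t_i}+(k_j+w_j)\mathbf 1_{t>t_j}\big]\hat G_{ij}+\overline{\hat\psi_i}\hat\psi_j.$$

The difference $\hat G_{ij}-\hat G_{ij}^s$ thus obeys an exponentially damped equation whose forcing has $L^2$ norm $O(\epsilon)$. It is therefore $O_2$ on $t>\min(t_i,t_j)$. In particular, $\hat G^{-1}$ is bounded.

With $\omega=\hat\psi^s(\hat G^s)^{-1}$, the difference of the two Darboux corrections is

$$(\hat\psi-\hat\psi^s)\hat G^{-1}\hat\varphi^\dagger+\omega\big[(\hat G^s-\hat G)\hat G^{-1}\hat\varphi^\dagger+(\hat\varphi-\hat\varphi^s)^\dagger\big].$$

The first term is $O_2$. On $t>t_j$, the $j$th row of the bracket is $O_2$ and $\omega_j$ is bounded. On $t<t_j$, that row is $O_\infty$, and $|\omega_j|=|\tilde\psi_j^s|$ has bounded $L^2$ norm by Eq. (18). Therefore

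$$d(\tilde q(z),Q_{\mathcal D,\gamma}(z))\le K\epsilon,$$

with $K$ independent of $z$.

*b) The shifts.* The function $a_j$ never vanishes and solves the Schrödinger equation with the potential $V^\circ$ of $q^\circ$. So $\ell=\ln a_j-k_jt-ik_j^2z$ satisfies

$$\ell_t=w_j,\qquad \ell_z=i(w_{j,t}+2k_jw_j+w_j^2+V^\circ),\qquad \ell(0,0)=O(\epsilon).$$

The average of $\ell_z$ against a fixed smooth bump function is $O(\epsilon)$. Hence $|\ell|\le K\epsilon(1+|z|+|t|)$. The condition $|a_j(t_j)|=1$ then gives $|t_j|\le K(1+|z|)$. Thus $\gamma_j=\ell(z,t_j)$ obeys Eq. (16).

*c) Identification.* On bounded intervals of $z$, the function $\tilde q$ is bounded, and by steps a) and b) its potential is bounded in $L^2$. So $\tilde q-q$ is a bounded solution of the free Schrödinger equation with zero data and a source bounded in $L^2$. Duhamel's formula places it in $L^2$, and Gronwall's inequality gives $\tilde q=q$.

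For $q(0)\in\mathcal X$, approximate by smooth data and use Eq. (15). Extract a convergent subsequence of the data $\mathcal D'$ and then, for each $z$, one of the shifts $\gamma(z)$. Since $Q_{\mathcal D',\gamma}$ is continuous in its parameters with respect to $d$, Eq. (16) passes to the limit. ∎

## APPENDIX B: THREE-WAVE DECAY OF A FOCUSING BRIGHT WAVE

We prove Proposition 2. Keep only $u=q_1$ and $v=1+w$, with the other components zero. Up to cubic terms, Eq. (2) is

$$iu_z+u_{tt}=2(w+\bar w)u,\qquad iw_z+w_{tt}-2(w+\bar w)=2(w+\bar w)w+2|w|^2-2|u|^2.$$

### 1. Approximate solution

For $\xi\ge2$ put

$$\Delta=\xi-\xi^{-1},\quad\Omega=\xi^2-\xi^{-2},\quad\vartheta=\Delta t-\Omega z,\quad\vartheta_0=t/\xi-z/\xi^2.$$

The linear operator for $u$ multiplies $e^{i(\vartheta_0+\nu\vartheta)}$ by $\Delta^2\nu(1-\nu)$. The operator for $w$ acts on the harmonics $(w_\nu,\bar w_{-\nu})$ by the symmetric matrix

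$$\begin{pmatrix}\nu\Omega-\nu^2\Delta^2-2&-2\\-2&-\nu\Omega-\nu^2\Delta^2-2\end{pmatrix}.$$

Its determinant is $\Delta^4\nu^2(\nu^2-1)$, and for $\nu=1$ its kernel is spanned by $(\xi,-1/\xi)$. For small $A>0$ we accordingly set

$$u_a=Ae^{i\vartheta_0}(a_0+a_1e^{i\vartheta})+A^2u^{(2)},\qquad v_a=1+A(\xi a_2e^{i\vartheta}-\xi^{-1}\bar a_2e^{-i\vartheta})+A^2w^{(2)}.$$

All coefficients depend on $\tau=Az$ and on $A^2t$.

At order $A^2$ the mean forcing of $w$ is real, so the harmonic $\nu=0$ of $w^{(2)}$ can be solved for. The remaining solvability conditions are the three-wave equations [19]

$$ia_{0,\tau}=2\Delta\,\bar a_2a_1,\qquad ia_{1,\tau}=2\Delta\,a_2a_0,\qquad i\Omega\,a_{2,\tau}=-2\Delta\,a_1\bar a_0.$$

They are solved by

$$a_0=-\rho\tanh T,\quad a_1=-i\rho\,\mathrm{sech}\,T,\quad a_2=\Omega^{-1/2}\rho\,\mathrm{sech}\,T,\quad T=2\Delta\Omega^{-1/2}\rho\,\tau-T_0.$$

Take $\rho=\mu\chi(A^2t)$, with a real $\chi\in C_c^\infty$ equal to 1 on $[0,1]$. At $\tau_*=T_0\Omega^{1/2}/(2\Delta\mu)$ we have $|a_1|=\mu$ wherever $\chi=1$.

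Fix $\mu,\xi,T_0$ and put $Z=\tau_*/A$. The correctors $u^{(2)},w^{(2)}$ are finite sums of harmonics with smooth, compactly supported coefficients. On $[0,Z]$, the residuals $R_u,R_v$ in Eq. (2) and their $t$ derivatives are $O(A^3)$. They are supported on an interval of length $O(A^{-2})$, so their $H^1$ norms are $O(A^2)$.

### 2. Error estimate

Let $(u,v)$ be the exact solution with the same initial data. Write $u=u_a+\omega$, $v=v_aY$ and $\eta=|Y|^2-1$, and define

$$X^2=\|\omega\|_{H^1}^2+\int(\varrho|Y_t|^2+\varrho^2\eta^2)\,dt,\qquad\varrho=|v_a|^2.$$

Suppose that $X\le1$ and $\int_0^z\|\omega\|_\infty\le1$. Then $\|Y\|_\infty\le K$. Also $\|V-V_a\|_{H^1}\le KX$, where $V_a$ is the potential of $(u_a,v_a)$.

With $j=\mathrm{Im}(v_{a,t}/v_a)$ and $B=2(|u|^2-|u_a|^2)+R_v/v_a$, the error equations are

$$iY_z=-\varrho^{-1}(\varrho Y_t)_t+2\varrho\eta Y+F,\qquad F=-2ijY_t-BY,$$

$$i\omega_z+\omega_{tt}+V\omega=-(V-V_a)u_a-R_u.$$

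Put $\mathcal M=(A+\|\omega\|_\infty)X+A^2$. The norms $\|B\|_{H^1}$, $\|V\omega\|$ and $\|V_t\omega\|$ are at most $K\mathcal M$. So is the $H^1$ norm of the right side of the last equation.

The $z$ derivative of the integral in $X^2$ is

$$\int\varrho_z(|Y_t|^2+2\varrho\eta^2)+2\,\mathrm{Im}\int(\varrho\bar Y_tF_t+2\varrho^2\eta\bar YF).$$

The only term containing $Y_{tt}$ is $-2\int\varrho j(|Y_t|^2)_t$, which we integrate by parts. The functions $\varrho_z,\varrho_t,j,j_t$ are $O(A)$. In the $H^1$ estimate for $\omega$, the term $V\omega_t$ drops out because $V$ is real. Altogether,

$$(X^2)_z\le KX\mathcal M.$$

Gronwall's inequality gives $X\le KA$ for $z\le Z$. Equation (3) then gives $\|\omega\|_{L^4_zL^\infty_t}\le KA$, and hence $\int_0^z\|\omega\|_\infty\le KA^{1/4}$. For small $A$ both assumptions are strictly improved, so they hold on all of $[0,Z]$.

### 3. Choice of parameters

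The harmonic $a_1$ has frequency $\xi$. Letting $A\to0$, we obtain for every $s'\ge0$

$$\limsup\|q(0)-e\|_{H^{s'}}\le K_{s'}\,\mu\,(1+\xi^{s'}\mathrm{sech}\,T_0),\qquad \liminf\|u(Z)\|_{H^s}\ge\mu\xi^s.$$

Here $K_{s'}$ depends only on $s'$ and $\chi$. Choose $\mu$ small, then $\xi$ with $\mu\xi^s>R$, then $T_0$ large, and finally $A$ small. ∎
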